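\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{Im}

\title[Inverse scattering and point evaluations]{Inverse scattering for
non-linear wave equations on Lorentzian manifolds: a short proof by point
evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Alexakis, Isozaki, Lassas and Tyni:
the scattering functionals of the equation $\square_gu+du+au^\kappa=0$,
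$\kappa\ge4$, determine a globally hyperbolic space-time with an
asymptotically Minkowskian infinity, and the coefficient $a$, up to a
conformal transformation. We represent a point by the functional that
evaluates incoming linear waves at it. One interaction of four Gaussian beams
shows that space-times with the same data have the same evaluation
functionals up to scalar factors, and this gives the diffeomorphism. No
Lagrangian distributions, light observation sets or layer stripping are
needed. The proof also determines the potential $d$, up to the same
transformation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: inverse scattering problems}

In an inverse scattering problem one sends waves into an unknown medium from
far away and tries to identify the medium from the waves that come out. For a
wave equation on a Lorentzian manifold, the data relate the past radiation
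field of a solution to its future radiation field \cite{Fr}. When the metric
depends on time, only partial results are known for linear equations.
Non-linear equations are more tractable, because waves that cross generate a
new wave which carries information about the crossing point.

Kurylev, Lassas and Uhlmann \cite{KLU} used this effect, through higher order
linearization, to determine the conformal class of a space-time from
measurements near a time-like curve. The non-linear term was recovered in
\cite{LUW}, and disjoint sets of sources and receivers were treated in
\cite{FLO}. For scattering data, the metric was determined by Alexakis,
Isozaki, Lassas and Tyni \cite{AILT} and, in a different class of
space-times, by Hintz, S\'a Barreto, Uhlmann and Zhang \cite{HSUZ}. These
determinations of the metric all pass through light observation sets.

The goal of this paper is a short solution of the problem studied in
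\cite{AILT}.

\medskip
\emph{Inverse scattering problem:} Small waves are sent in from the past null
infinity of a globally hyperbolic space-time, evolve by a semilinear wave
equation, and are recorded at future null infinity. Do these records
determine the manifold, its conformal class and the equation?
\medskip

The proof in \cite{AILT} analyses interacting conormal waves with paired
Lagrangian distributions, reconstructs a neighborhood of infinity, simulates
near field measurements there, and then applies the reconstructions of
\cite{KLU,LUW}. We use none of these steps and no lemma from these papers.
Our tools are elementary causality theory, Green operators and the standard
Gaussian beam construction. A classical theorem on causal bijections is used
once, to obtain smoothness across infinity.

\subsection{Manifolds with an asymptotically Minkowskian infinity}

Equip $\R\times\Sp^3$ with the metric $g_0=-\dd T^2+g_{\Sp^3}$, and let
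$r\in[0,\pi]$ be the distance from the north pole. Penrose's map identifies
Minkowski space with the set $\hat N=\{|T|+r<\pi\}$ carrying the metric
$\omega^{-2}g_0$, where $\omega=\cos T+\cos r$. The boundary of $\hat N$
consists of
\[
\I^\pm=\{\pm T=\pi-r,\ 0<r<\pi\},
\]
the point $i_0$ where $(T,r)=(0,\pi)$, and the points $i_\pm$ where
$(T,r)=(\pm\pi,0)$. Beyond the null infinities $\I^\pm$ lie the sets
\[
U^\pm=\{|T\mp\pi|<r\},\qquad N^\pm=U^\pm\cup\I^\pm\cup\{i_0\}.
\]
The causal notation is recalled in Section \ref{sec:geom}.

\begin{definition}\label{def:inf}
A globally hyperbolic space-time $(M,g_M)$ has an \emph{asymptotically
Minkowskian infinity} if an open set $E\subset M$ is identified with
$\hat V\cap\hat N$, where $\hat V$ is an open neighborhood of
$\I^-\cup\{i_0\}\cup\I^+$, and $\omega^2g_M$ extends from $E$ to a smooth
Lorentzian metric on $\hat V$ that equals $g_0$ outside $\hat N$. The infinity
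is \emph{visible} if $J^+(E)=J^-(E)=M$, however thin $\hat V$ is taken.
\end{definition}

As in \cite{AILT}, the identification respects the time orientation, and
$\omega|_E$ is extended to a positive smooth function $\omega$ on $M$.
Gluing along $E$ gives the \emph{extended space-time}
\[
X=N^-\cup M\cup N^+,\qquad g=\omega^2g_M\text{ on }M,\qquad
g=g_0\text{ on }N^\pm .
\]
It is Hausdorff, since $\omega$ extended by zero is continuous and separates
$M$ from $N^\pm$. The open set $I^+(U^-)\cap I^-(U^+)$ contains
$\partial M=\I^-\cup\{i_0\}\cup\I^+$, so we may take $E$ inside it.
Visibility therefore says that
\begin{equation}\label{eq:vis}
\text{for every $x\in M$ there are $p\in U^-$ and $q\in U^+$ with
$p\ll x\ll q$.}
\end{equation}

\subsection{Scattering functionals}

Let $\kappa\ge4$ be an integer. Let $a,d\in C^\infty(M)$ be real and of
Schwartz class on $E$ in the Minkowski coordinates. The substitution
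$u=\omega w$ turns the equation $\square_{g_M}u+du+au^\kappa=0$ into
$Pw+Aw^\kappa=0$, where
\begin{equation}\label{eq:PA}
P=\omega^{-3}(\square_{g_M}+d)\,\omega=\square_g+Q,\qquad
A=\omega^{\kappa-3}a .
\end{equation}
Here $\square=\operatorname{div}\operatorname{grad}$ and
$Q=-\frac16R_g+\omega^{-2}(d+\frac16R_{g_M})$, with $R$ the scalar curvature.
On $\partial M$, the quantities $a$, $d$ and $g-g_0$ vanish to infinite order
and $\omega$ only to finite order. Hence $A$ and $Q$ extend smoothly to $X$,
with $A=0$ and $Q=-1$ on $N^\pm$. We use no other property of $Q$.

Let $\mathcal B$ be the set of restrictions to $\I^-$ of those smooth real
solutions of $(\square_{g_0}-1)w=0$ on $\R\times\Sp^3$ whose Cauchy data at
$T=0$ vanish near $i_0$. These are the past radiation fields of the Minkowski
waves with compactly supported smooth Cauchy data. Fix an integer $k\ge5$.

\begin{definition}
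Let $h\in\mathcal B$ and let $q<q_0$ be points of $\I^+$. Suppose that the
problem
\begin{equation}\label{eq:goursat}
\begin{cases}
Pw+Aw^\kappa=0\quad\text{in }M\cap I^-(q_0),\\
w|_{\I^-}=h,\\
w=0\quad\text{outside $J^+(p)$, for some $p\in N^-$,}
\end{cases}
\end{equation}
has exactly one solution $w$ of class $H^k$. The value of the
\emph{scattering functional} $S_q$ at $h$ is then $S_q(h)=w(q)$.
\end{definition}

By finite speed of propagation, the solution vanishes outside $J^+(\supp h)$.
The auxiliary point $q_0$ affects only the domain of $S_q$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
For $j=1,2$, let $(M_j,g_{M_j})$ be a globally hyperbolic space-time with a
visible asymptotically Minkowskian infinity. Let $a_j,d_j$ be as above, with
$a_j$ nowhere zero, and let $\kappa\ge4$. Assume that for each
$h\in\mathcal B$ and $q\in\I^+$,
\begin{equation}\label{eq:hyp}
S^{(1)}_q(\e h)=S^{(2)}_q(\e h)\quad\text{for all sufficiently small }\e>0.
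\end{equation}
Then there are a diffeomorphism $\Psi:M_1\to M_2$ and
$\gamma\in C^\infty(M_1)$ such that
\begin{equation}\label{eq:concl}
g_{M_1}=e^{2\gamma}\Psi^*g_{M_2},\qquad
a_1=e^{(\kappa-3)\gamma}\Psi^*a_2 .
\end{equation}
Moreover,
$d_1+\frac16R_{g_{M_1}}=e^{-2\gamma}\Psi^*(d_2+\frac16R_{g_{M_2}})$.
\end{theorem}

This contains \cite[Theorem 2]{AILT}, whose conclusion is \eqref{eq:concl}.
Indeed, that theorem assumes that the functionals agree on small $H^k$-balls
of radiation fields of compactly supported Cauchy data, on which unique
solvability is part of the definition \cite[Definition 4]{AILT}. Such a
hypothesis implies \eqref{eq:hyp}. No assumption is made on the topology,
other ends, trapping or conjugate points.

\begin{remark}
In \cite[Definition 2]{AILT} the condition $J^\pm(E)=M$ is displayed for a
single set $E$. It has to be understood for thin $E$, as in Definition
\ref{def:inf}, since for $E=M=\R^4$ it would be empty. This is also how it is
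used in \cite{AILT}, where the proof ends by exhausting $M$ with the sets
$I^+(p)\cap I^-(q)$. Nothing is lost by this reading. In general, the points
that satisfy \eqref{eq:vis} form a causally convex open set $M'\subset M$
with the same scattering functionals. Theorem \ref{thm:main} applies to $M'$,
and the coefficients outside $M'$ do not influence the data.
\end{remark}

\subsection{Reduction of the scattering measurements to an integral identity}

The next two statements are proved in Sections \ref{sec:geom} and
\ref{sec:red}.

\begin{lemma}\label{lem:gh}
The space-time $X$ is globally hyperbolic, $J^\pm(i_0)=N^\pm$ and
$I^\pm(i_0)=U^\pm$.
\end{lemma}

Thus $P$ has forward and backward Green operators $G^+$ and $G^-$. We write
$u_f=G^+f$ for $f\in C_c^\infty(U^-)$ and $v_f=G^-f$ for
$f\in C_c^\infty(U^+)$. Define
\[
\Lambda(f_0,f_1,\dots,f_\kappa)
=\int_MA\,v_{f_0}u_{f_1}\cdots u_{f_\kappa}\,\dd V_g ,
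\]
where $f_0\in C_c^\infty(U^+)$ and $f_1,\dots,f_\kappa\in C_c^\infty(U^-)$ may
be complex valued. The integrand has compact support in $X$. An index $j$ or
$(j)$ marks an object that belongs to $X_j$. The sets $N^\pm$ are common to
$X_1$ and $X_2$.

\begin{proposition}\label{prop:id}
If \eqref{eq:hyp} holds, then $\Lambda_1=\Lambda_2$.
\end{proposition}

\subsection{Structure of the proof of the main theorem}

To a point $x\in M$ we attach the linear functional
\[
\ev_x:C_c^\infty(U^-;\R)\to\R,\qquad \ev_x(f)=u_f(x).
\]
The form $\Lambda$ has at least five arguments. We fill four of them with
Gaussian beams that meet only at a given point $x\in M_1$, and leave the
others free. In $X_2$ the same sources produce beams of which we only need to
know that they meet in a finite set $Y$. It follows that $\ev^{(1)}_x$ is a
linear combination of the functionals $\ev^{(2)}_y$, $y\in Y$, and causality
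leaves only one term. This defines $\Psi$ at all points at once. The map is
smooth because quotients of linear waves are coordinates, and it is conformal
because these waves determine their equation.

Several ingredients come from earlier work. The space $X$, its Cauchy surface
and the idea of measuring beyond infinity are from \cite{AILT}. The
interaction of four beams whose covectors sum to zero follows
\cite{CLOP,FO}, and was used with additional waves in \cite{HUZ}. On a known
space-time, Lassas, Liimatainen, Potenciano-Machado and Tyni \cite{LLPT}
separated the intersection points of beams with a further solution; Lemma
\ref{lem:ev}(i) is a version of their separation matrix. The map
$x\mapsto\ev_x$ is the hyperbolic analogue of the Poisson embedding of Lassas,
Liimatainen and Salo \cite{LLS}. Quotient coordinates, and the comparison of
operators on jets of solutions, appear for elliptic equations in
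\cite{LLS,LLS2,CLLT}, where two embeddings are matched by real analyticity.
What we add is the matching of the embeddings of two unknown smooth
space-times by means of the non-linearity.

\section{Geometric properties and notations}\label{sec:geom}

We write $x\ll y$ if a future directed time-like curve goes from $x$ to $y$.
We write $x<y$ if a future directed causal curve does, and $x\le y$ if $x<y$
or $x=y$. The corresponding futures and pasts are $I^\pm$ and $J^\pm$. A
\emph{light ray} is the image of an inextendible null geodesic. Two different
light rays are never tangent. Distances refer to an auxiliary Riemannian
metric.

We use the following facts from \cite[Chapters 10 and 14]{ON}. If a causal
curve from $x$ to $y$ is not a reparametrized null geodesic, for example if
it has a corner, then $x\ll y$. A space-time is globally hyperbolic if and
only if it has a Cauchy surface, that is, a set met exactly once by each
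inextendible time-like curve. In that case the relation $\le$ is closed, the
sets $J^+(K)\cap J^-(K')$ are compact for compact $K$ and $K'$, light rays are
closed embedded curves, and $\partial J^\pm(x)=J^\pm(x)\setminus I^\pm(x)$ is
a topological hypersurface. We also need the following result.

\begin{theorem}[Hawking--King--McCarthy, Malament, Levichev
\cite{HKM,Ma,Le}]\label{thm:causal}
Let $\Psi$ be a bijection between four-dimensional globally hyperbolic
space-times such that $z\le z'$ if and only if $\Psi(z)\le\Psi(z')$. Then
$\Psi$ is a smooth conformal diffeomorphism.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:gh}]
A future directed time-like curve starting on $\partial N^+$ is initially
time-like for $g_0$. It therefore enters $U^+$, and it cannot leave $U^+$,
where $g=g_0$. Thus $I^+(N^+)\subset U^+$, and $J^+(N^+)\subset N^+$ because
$N^+$ is closed. The causal curves of the cylinder from $i_0$ to points of
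$N^+$ stay in $N^+$, so $J^+(i_0)=N^+$ and $I^+(i_0)=U^+$. The same argument
applies to $N^-$.

Let $\Sigma$ be a Cauchy surface of $M$. We show that $\Sigma\cup\{i_0\}$ is
one for $X$. An inextendible time-like curve $\sigma$ in $X$ runs through
$N^-$, $M$ and $N^+$ in this order, possibly omitting some of them. If it
meets $M$, then its part in $M$ is inextendible in $M$. It then meets $\Sigma$
exactly once, and it misses $i_0\in N^-\cap N^+$.

If $\sigma$ misses $M$, it is a time-like curve of the cylinder. It cannot
stay in $N^+$. Otherwise, towards the past it would remain in a set
$J^+(i_0)\cap J^-(\sigma(s))$, which is compact in the cylinder and contained
in $N^+$, and it would have an endpoint there. Similarly it cannot stay in
$N^-$. So it passes through $N^-\cap N^+=\{i_0\}$, and it does so only once,
since $T$ increases along it.
\end{proof}

In particular, causal curves between points of $M$ stay in $M$, and a light
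ray that meets $U^-$ does so in an initial interval. A light ray through two
points $z<z'$ is called \emph{optimal} between them if $z\not\ll z'$.

\begin{lemma}\label{lem:rays}
The following statements and their time reversals hold.
\begin{itemize}
\item[(i)] Let $x\in M$ and $p\in U^-$, with $p\ll x$. Infinitely many light
rays are optimal between a point of $U^-\cap I^+(p)$ and $x$.
\item[(ii)] Let two different light rays meet at points $z<z'$ outside $U^-$.
If $p\in U^-$ lies on one of them, then $p\ll z'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A time-like curve from $p$ to $i_0$ starts in $I^-(x)$ and ends outside
the closed set $J^-(x)$. Hence the open set $U^-\cap I^+(p)$ meets the
hypersurface $\partial J^-(x)$. Each point of the intersection is joined to
$x$ by an optimal light ray, and finitely many rays cannot cover an open piece
of a hypersurface.

(ii) Follow the first ray from $p$ to $z$ and the other one from $z$ to $z'$.
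This causal curve has a corner.
\end{proof}

\section{Scattering functionals and the integral identity}\label{sec:red}

We recall the linear theory \cite{BGP,BW}. The Green operators are the unique
operators $G^\pm:C_c^\infty(X)\to C^\infty(X)$ with $PG^\pm f=G^\pm Pf=f$ and
$\supp G^\pm f\subset J^\pm(\supp f)$. They are transposes of each other and
map $H^m_{\mathrm{comp}}$ continuously to $H^m_{\mathrm{loc}}$. By the support
property, $G^+$ extends to sources supported in the causal future of a compact
set.

\begin{proof}[Proof of Proposition \ref{prop:id}]
Fix a real $f\in C_c^\infty(U^-)$, and let $G_0^\pm$ be the Green operators of
$\square_{g_0}-1$ on the cylinder. On $N^-$ we have $u_f=G_0^+f$. So
$h=u_f|_{\I^-}$ is the same for both space-times, and it is the restriction of
the free wave $w_0=G_0^+f-G_0^-f$. No point of $U^-$ is causally related to
$i_-$, so $w_0$ vanishes near $i_-$. Spherical harmonics of degree $l$ have
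parity $(-1)^l$ and oscillate with frequency $l+1$, whence
$w_0(T+\pi,-y)=-w_0(T,y)$. Thus $w_0$ vanishes near $i_0$, and
$h\in\mathcal B$.

Let $q<q_0$ be points of $\I^+$. Choose $p\in U^-$ with
$\supp f\subset I^+(p)$, and $\chi\in C_c^\infty(X)$ equal to one near
$J^+(p)\cap J^-(q_0)$. As $H^k$ is an algebra, for small $\e$ the equation
\[
w=\e u_f-G^+(\chi Aw^\kappa)
\]
is solved by a contraction in a ball of radius $C\e$ in $H^k$ of a smooth,
relatively compact neighborhood of $\supp\chi$. The right side then defines
$w\in H^k_{\mathrm{loc}}(X)$. This function is supported in $J^+(p)$ and
equals $\e u_f$ on $N^-$, because $A$ vanishes there. Hence it solves
\eqref{eq:goursat} with the data $\e h$, and
\[
S_q(\e h)=\e u_f(q)-\e^\kappa G^+(Au_f^\kappa)(q)+O(\e^{2\kappa-1}).
\]
By \eqref{eq:hyp}, the smooth functions
$w_j=G_j^+\big(A_j(u_f^{(j)})^\kappa\big)$, $j=1,2$, agree on $\I^+$.

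In $N^+$ the difference $w_1-w_2$ solves $(\square_{g_0}-1)w=0$, and it
vanishes on the light cone $\partial N^+$. The energy flux through a light
cone involves only $w$ and its tangential derivatives. So the energy identity
in $J^+(i_0)\cap J^-(q')$, for $q'\in U^+$, gives $w_1=w_2$ in $U^+$. For
$f_0\in C_c^\infty(U^+)$ we obtain
\[
\Lambda_1(f_0,f,\dots,f)=\int f_0w_1\,\dd V_{g_0}
=\int f_0w_2\,\dd V_{g_0}=\Lambda_2(f_0,f,\dots,f).
\]
The claim follows by polarization and complex linearity.
\end{proof}

\section{Gaussian beam analysis of the integral identity}

\subsection{Sources that produce beams}

We use the classical construction of Gaussian beams \cite{Ra},
\cite[Section 4]{FO}. Let $\sigma$ be a compact, affinely parametrized null
geodesic segment, and let $m,n\in\mathbb N$. On a thin tube around $\sigma$
there are a smooth complex phase $\phi$ and a finite sum
$b_\lambda=b+\lambda^{-1}b_1+\cdots$ of smooth amplitudes, supported as close
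to $\sigma$ as we wish, such that
\begin{equation}\label{eq:phase}
\im\phi\ge c\dist(\cdot,\sigma)^2,\qquad
\phi=0,\quad \dd\phi=\dot\sigma^\flat,\quad b\neq0\quad\text{on }\sigma,
\end{equation}
with $c>0$, and $\|P(e^{i\lambda\phi}b_\lambda)\|_{H^m}=O(\lambda^{-n})$ as
$\lambda\to\infty$. In Fermi coordinates $(s,z)$ along $\sigma$, the phase is
a polynomial in $z$, and the amplitudes are polynomials in $z$ times a
cut-off. Their coefficients solve ordinary differential equations in $s$ with
initial values at one point. Conjugate points are allowed.

\begin{lemma}\label{lem:beam}
Let $\xi\ne0$ be a null vector at a point $p$ of an open set $O\subset U^-$.
For $j=1,2$, let $\sigma^{(j)}$ be the inextendible geodesic of $X_j$ with the
initial velocity $\xi$, and let $K_j\subset X_j\setminus U^-$ be compact.
There are sources $f_\lambda\in C_c^\infty(O)$, independent of $j$, such that
\[
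u^{(j)}_{f_\lambda}=e^{i\lambda\phi^{(j)}}b^{(j)}_\lambda+O(\lambda^{-3})
\quad\text{in $C^2$ near $K_j$},
\]
where $\phi^{(j)}$ and $b^{(j)}_\lambda$ are of the above form and satisfy
\eqref{eq:phase} at the points of $K_j$. The same holds with $U^+$ and
$v_{f_\lambda}$ in place of $U^-$ and $u_{f_\lambda}$.
\end{lemma}

\begin{proof}
Take a segment of $\sigma^{(j)}$ that begins just before $p$ and ends outside
the causal past of a compact neighborhood of $K_j$. Construct a beam
$w_\lambda=e^{i\lambda\phi}b_\lambda$ along it, with $m=5$ and $n=3$. Use the
same frame at $p$, initial values and cut-off for both $j$, so that the two
beams coincide near $p$.

Let $\chi_1(s)$ switch the beam on near $p$ and let $\chi_2(s)$ switch it off
near the far end. Put $f_\lambda=[P,\chi_1]w_\lambda$. This source is
independent of $j$ and is supported in $O$ if the tube is thin. We have
\[
P(\chi_1\chi_2w_\lambda)
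=f_\lambda+[P,\chi_2]w_\lambda+\chi_1\chi_2Pw_\lambda .
\]
Apply $G^+$. Near $K_j$ the second term on the right contributes nothing, and
the third contributes $O(\lambda^{-3})$ in $H^5\subset C^2$. Finally, absorb
$\chi_1\chi_2$ into the amplitude, and extend $\phi$ beyond the tube with
positive imaginary part.
\end{proof}

\subsection{Point evaluations}

\begin{lemma}\label{lem:ev}
\begin{itemize}
\item[(i)] Let $Y\subset M$ be finite and $p\in U^-$. If
$\sum_{y\in Y}\alpha_y\ev_y$ vanishes on $C_c^\infty(U^-\cap I^+(p))$, then
$\alpha_y=0$ for all $y\gg p$. In particular, by \eqref{eq:vis}, the
functionals $\ev_y$, $y\in M$, are linearly independent.
\item[(ii)] Let $x\in M$, and let $L$ be a real differential operator of order
at most two with $Lu_f(x)=0$ for all $f\in C_c^\infty(U^-)$. Then $L$ is a
multiple of $P$ at $x$. In particular, the pair $(u_f(x),\dd u_f(x))$ can be
prescribed arbitrarily.
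\end{itemize}
\end{lemma}

\begin{proof}
(i) Discard the points with $\alpha_y=0$, and suppose that $Y$ still meets
$I^+(p)$. Choose $y\in Y\cap I^+(p)$ so that no point of $Y$ is causally later
than $y$. By Lemma \ref{lem:rays}(i), infinitely many light rays are optimal
between $U^-\cap I^+(p)$ and $y$. By Lemma \ref{lem:rays}(ii), no point $z<y$
of $M$ lies on two of them. So one of them misses $Y\setminus\{y\}$. For a
beam along that ray, with sources in $U^-\cap I^+(p)$,
\[
0=\sum_{z\in Y}\alpha_zu_{f_\lambda}(z)\longrightarrow\alpha_yb(y)\neq0,
\]
which is a contradiction.

(ii) Write $L=\ell^{mn}\partial_m\partial_n+\ell^m\partial_m+\ell$ at $x$. The
null covectors $\xi$ at $x$ whose light rays meet $U^-$ form an open subset
$\mathcal C$ of the light cone, which is non-empty by Lemma
\ref{lem:rays}(i). For a beam with $\dd\phi(x)=\xi\in\mathcal C$,
\[
0=\lambda^{-2}Lu_{f_\lambda}(x)\longrightarrow-\ell^{mn}\xi_m\xi_n\,b(x).
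\]
A quadratic form that vanishes on an open subset of the light cone is a
multiple of the metric. After subtracting a multiple of $P$, we may thus
assume that $\ell^{mn}=0$. The same beams then give $\ell^m\xi_m=0$ on
$\mathcal C$. As $\mathcal C$ spans $T_x^*M$, we get $\ell^m=0$, and finally
$\ell=0$. For the last assertion, note that no non-zero operator of order at
most one is a multiple of $P$.
\end{proof}

\subsection{Interaction of four beams}

\begin{lemma}\label{lem:int}
Let $x\in M_1$, $p\in U^-$ and $q\in U^+$, with $p\ll x\ll q$. Let $K_j$ be
the compact subset $(J^+(p)\cap J^-(q))\setminus(U^-\cup U^+)$ of $X_j$. There
are sources
\[
f_{0,\lambda}\in C_c^\infty(U^+\cap I^-(q)),\qquad
f_{1,\lambda},f_{2,\lambda},f_{3,\lambda}\in C_c^\infty(U^-\cap I^+(p)),
\]
a finite set $Y\subset K_2$ and a point $p_1\in U^-$ with the following
properties. Let $W^{(j)}_\lambda$ be the product
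$v_{f_{0,\lambda}}u_{f_{1,\lambda}}u_{f_{2,\lambda}}u_{f_{3,\lambda}}$ in
$X_j$, and let $F$ be smooth. As $\lambda\to\infty$,
\begin{itemize}
\item[(a)] $\lambda^2\int_{K_1}FW^{(1)}_\lambda\,\dd V\to c_0F(x)$, where
$c_0\ne0$ is independent of $F$;
\item[(b)] $\lambda^2\int_{K_2}FW^{(2)}_\lambda\,\dd V\to0$ if $F$ vanishes on
$Y$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(c)] $x\notin I^+(p_1)$ in $X_1$, while in $X_2$ at most one point of
$Y$ lies outside $I^+(p_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We first choose four light rays in $X_1$. By Lemma \ref{lem:rays}(i), there
are a ray $\Gamma_0$ that is optimal between $x$ and a point of
$U^+\cap I^-(q)$, and a ray $\Gamma_1\neq\Gamma_0$ that is optimal between a
point $p_1\in U^-\cap I^+(p)$ and $x$. By Lemma \ref{lem:rays}(ii), a common
point of these rays in $K_1$ can be neither earlier nor later than $x$. Thus
\begin{equation}\label{eq:once}
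\Gamma_0\cap\Gamma_1\cap K_1=\{x\}.
\end{equation}
The two directions at $x$ lie in a three-dimensional Lorentzian subspace of
$T_xM_1$. Its null directions form a circle, and any three of them are
linearly independent. Choose two more directions on this circle, so close to
that of $\Gamma_1$ that their rays $\Gamma_2$ and $\Gamma_3$ also meet
$U^-\cap I^+(p)$. Tangent vectors of the four rays satisfy a linear relation
in which no coefficient is zero. We can therefore parametrize the rays
affinely, with suitable orientations, so that their velocities at $x$ sum to
zero. Let $f_{l,\lambda}$, $l=0,\dots,3$, be the sources that Lemma
\ref{lem:beam} gives for these geodesics.

(a) On $K_1$ we have
$W^{(1)}_\lambda=e^{i\lambda\Theta}(B+O(\lambda^{-1}))+O(\lambda^{-3})$. Here
$\Theta$ is the sum of the four phases and $B$ is the product of the leading
amplitudes. By \eqref{eq:phase} and \eqref{eq:once}, and since $\Gamma_0$ and
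$\Gamma_1$ are not tangent,
\[
\Theta(x)=0,\quad \dd\Theta(x)=0,\quad
\im\Theta\ge c\dist(\cdot,x)^2,\quad B(x)\ne0 .
\]
The point $x$ is interior to $K_1$. Take coordinates centered at $x$ with
$|\det g(x)|=1$, and rescale them by $\lambda^{-1/2}$. Dominated convergence
gives (a) with
\[
c_0=B(x)\int_{\R^4}e^{\frac i2\Theta''(x)\zeta\cdot\zeta}\,\dd\zeta
=(2\pi)^2B(x)\det(-i\Theta''(x))^{-1/2}\neq0 .
\]

(b) In $X_2$, the sources $f_{1,\lambda}$ and $f_{2,\lambda}$ produce beams
along light rays $\Gamma_1'$ and $\Gamma_2'$ that coincide with $\Gamma_1$ and
$\Gamma_2$ in $U^-$. These rays are different, so they are nowhere tangent and
the set $Y=\Gamma_1'\cap\Gamma_2'\cap K_2$ is finite. Let
$\delta=\dist(\cdot,Y)$, or $\delta=1$ if $Y$ is empty. The other two beams
are bounded, so
\[
|W^{(2)}_\lambda|\le Ce^{-c\lambda\delta^2}+C\lambda^{-3}\quad\text{on }K_2 .
\]
If $F$ vanishes on $Y$, then $|F|\le C\delta$ on $K_2$, and the integral is
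$O(\lambda^{-5/2})$.

(c) The first claim is the optimality of $\Gamma_1$. By Lemma
\ref{lem:rays}(ii) in $X_2$, every point of $Y$ except the earliest one lies
in $I^+(p_1)$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write $g_j$ for the metric of $X_j$.

\medskip
\emph{\textbf{Step 1:} Matching the points.}
Let $x\in M_1$, choose $p$ and $q$ as in \eqref{eq:vis}, and apply Lemma
\ref{lem:int}. For $f\in C_c^\infty(U^-)$, Proposition \ref{prop:id} with the
arguments $(f_{0,\lambda},\dots,f_{3,\lambda},f,\dots,f)$ gives
\begin{equation}\label{eq:key}
\int_{K_1}A_1\big(u_f^{(1)}\big)^{\kappa-3}W^{(1)}_\lambda\,\dd V
=\int_{K_2}A_2\big(u_f^{(2)}\big)^{\kappa-3}W^{(2)}_\lambda\,\dd V .
\end{equation}
Recall that $\kappa-3\ge1$, that $A_1(x)\neq0$, and that $A_2=0$ outside
$M_2$. If $u^{(2)}_f$ vanishes on $Y\cap M_2$, then (a) and (b) show that
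$u^{(1)}_f(x)=0$. By linear algebra,
\[
\ev^{(1)}_x=\sum_{y\in Y\cap M_2}\alpha_y\ev^{(2)}_y
\]
for some real numbers $\alpha_y$. By (c), the left side vanishes on sources
supported in $I^+(p_1)$. Lemma \ref{lem:ev}(i) then gives $\alpha_y=0$ for
$y\gg p_1$, and by (c) at most one term remains. Since $\ev^{(1)}_x\neq0$,
there are a point $\Psi(x)\in M_2\cap J^+(p)\cap J^-(q)$ and a number
$\mu(x)\ne0$ such that
\begin{equation}\label{eq:match}
u^{(1)}_f(x)=\mu(x)\,u^{(2)}_f(\Psi(x))\quad
\text{for all }f\in C_c^\infty(U^-).
\end{equation}
By linear independence, \eqref{eq:match} determines $\Psi(x)$ and $\mu(x)$, so
they do not depend on $p$ and $q$. Exchanging the two space-times gives an
inverse map. Hence $\Psi:M_1\to M_2$ is a bijection.

We have also shown, for $p\in U^-$, that $p\ll x$ implies $p\le\Psi(x)$. If
$p\in N^-$ and $p\le x$, we apply this to points $p_n\ll p$ that converge to
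$p$, and use that $\le$ is closed. The same argument applies to $q$ and to
$\Psi^{-1}$. Thus, for all $p\in N^-$, $q\in N^+$ and $x\in M_1$,
\begin{equation}\label{eq:order}
p\le x\iff p\le\Psi(x),\qquad x\le q\iff\Psi(x)\le q .
\end{equation}

\medskip
\emph{\textbf{Step 2:} The map $\Psi$ is a diffeomorphism.}
Let $x_n\to x$ in $M_1$, and choose $p\ll x\ll q$ as in \eqref{eq:vis}. The
closed sets $J^\pm(x)$ do not contain $i_0$, so there are
$p'\in U^-\setminus J^-(x)$ and $q'\in U^+\setminus J^+(x)$. These four
relations hold also for $x_n$ when $n$ is large. By \eqref{eq:order},
$\Psi(x_n)$ then lies in the compact set
\[
\big(J^+(p)\cap J^-(q)\big)\setminus\big(I^+(p')\cup I^-(q')\big).
\]
This set is contained in $M_2$, since $N^+\subset I^+(p')$ and
$N^-\subset I^-(q')$. Let $y\in M_2$ be the limit of a subsequence of
$\Psi(x_n)$. Using in \eqref{eq:match} one source with $u_f^{(1)}(x)\neq0$, we
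see that $1/\mu(x_n)$ converges along this subsequence. Hence $\ev^{(2)}_y$ is
a multiple of $\ev^{(1)}_x$, and so of $\ev^{(2)}_{\Psi(x)}$. By linear
independence, $y=\Psi(x)$. Thus $\Psi$ is continuous.

By Lemma \ref{lem:ev}(ii), there are sources $f_0,\dots,f_4\in
C_c^\infty(U^-;\R)$ such that $u^{(2)}_{f_0}(\Psi(x))=1$ and the quotients
$z_l=u^{(2)}_{f_l}/u^{(2)}_{f_0}$, $l=1,\dots,4$, are coordinates near
$\Psi(x)$. Near $x$, \eqref{eq:match} gives
\[
z_l\circ\Psi=u^{(1)}_{f_l}/u^{(1)}_{f_0},\qquad
\mu=u^{(1)}_{f_0}/(u^{(2)}_{f_0}\circ\Psi).
\]
So $\Psi$ and $\mu$ are smooth. By symmetry, $\Psi^{-1}$ is smooth.

\medskip
\emph{\textbf{Step 3:} The map $\Psi$ is conformal and extends across
infinity.}
By \eqref{eq:match}, the operator
$Lw=\big(P_2((w/\mu)\circ\Psi^{-1})\big)\circ\Psi$ annihilates all
$u_f^{(1)}$ on $M_1$. By Lemma \ref{lem:ev}(ii), it is a multiple of $P_1$ at
each point. Comparing the principal parts, we find that $\Psi^*g_2$ is a
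multiple of $g_1$. The factor is positive because the signatures agree.

The map $\Psi$ preserves the time orientation. Otherwise there would be points
$x\ll x'$ with $\Psi(x')\ll\Psi(x)$. Lemma \ref{lem:rays}(i) gives $p\in U^-$
with $p\le x'$ and $p\not\ll x'$. By \eqref{eq:order} we would have
$p\le\Psi(x')\ll\Psi(x)$, and hence $p\le x\ll x'$, a contradiction.

Extend $\Psi$ by the identity on $N^-\cup N^+$ to a bijection $X_1\to X_2$. It
preserves the relation $\le$ in both directions. For two points of $M_1$ this
follows from what was just proved, since causal curves between points of $M_j$
stay in $M_j$. For one point in $M_1$ and one outside, it is
\eqref{eq:order}. For two points of $N^-\cup N^+$, the relation is that of the
cylinder, by Lemma \ref{lem:gh}. By Theorem \ref{thm:causal}, the extended map
is a conformal diffeomorphism.

\medskip
\emph{\textbf{Step 4:} Determination of the linear operator.}
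Identify $X_1$ and $X_2$ by $\Psi$ and call them $X$. Then
$g_1=e^{2\beta}g_2$, where $\beta\in C^\infty(X)$ vanishes on $N^\pm$. Put
\[
\tilde P=e^{-3\beta}P_2\,e^{\beta}=\square_{g_1}+\tilde Q,\qquad
\tilde A=e^{(\kappa-3)\beta}A_2 .
\]
That $\tilde P$ has this form is the conformal covariance of
$\square_g-\frac16R_g$. The waves of $\tilde P$ are
$\tilde u_f=e^{-\beta}u^{(2)}_f$ and $\tilde v_f=e^{-\beta}v^{(2)}_f$, and
$\dd V_{g_1}=e^{4\beta}\dd V_{g_2}$. Therefore
\begin{equation}\label{eq:L2}
\Lambda_2(f_0,\dots,f_\kappa)=\int_M\tilde A\,\tilde v_{f_0}\tilde
u_{f_1}\cdots\tilde u_{f_\kappa}\,\dd V_{g_1}.
\end{equation}
By \eqref{eq:match}, $u^{(1)}_f=\rho\,\tilde u_f$ on $M$, where
$\rho=\mu e^\beta\neq0$. Hence, on $M$,
\[
0=P_1(\rho\tilde u_f)-\rho\tilde P\tilde u_f
=2\langle\dd\rho,\dd\tilde u_f\rangle_{g_1}
+\big(\square_{g_1}\rho+\rho(Q_1-\tilde Q)\big)\tilde u_f .
\]
By Lemma \ref{lem:ev}(ii), the value and the differential of $\tilde u_f$ at
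a point are arbitrary. So $\dd\rho=0$ on $M$, and then $Q_1=\tilde Q$ on $M$.
On $N^\pm$ both potentials equal $-1$. Thus $\tilde P=P_1$ on $X$, and
consequently $\tilde u_f=u_f^{(1)}$ and $\tilde v_f=v_f^{(1)}$.

\medskip
\emph{\textbf{Step 5:} Determination of the non-linear term.}
In view of \eqref{eq:L2} and Step 4, the identity \eqref{eq:key} now reads
\[
\int_{K_1}(A_1-\tilde A)\big(u^{(1)}_f\big)^{\kappa-3}W^{(1)}_\lambda\,\dd V=0.
\]
Choose $f$ with $u^{(1)}_f(x)\ne0$. Then Lemma \ref{lem:int}(a) gives
$A_1(x)=\tilde A(x)$, and $x\in M$ was arbitrary.

Finally, define $\gamma\in C^\infty(M)$ by
$e^\gamma=e^\beta\omega_2/\omega_1$. By \eqref{eq:PA}, the identities
$g_1=e^{2\beta}g_2$ and $A_1=e^{(\kappa-3)\beta}A_2$ become \eqref{eq:concl}.
The identity $P_1=\tilde P$ becomes
\[
\square_{g_{M_1}}+d_1=e^{-3\gamma}(\square_{g_{M_2}}+d_2)\,e^{\gamma},
\]
which by conformal covariance is the last assertion of the theorem.
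\end{proof}

\begin{thebibliography}{99}

\bibitem{AILT} S. Alexakis, H. Isozaki, M. Lassas and T. Tyni, Inverse
scattering problems for non-linear wave equations on Lorentzian manifolds,
arXiv:2411.09354.

\bibitem{BGP} C. B\"ar, N. Ginoux and F. Pf\"affle, \emph{Wave Equations on
Lorentzian Manifolds and Quantization}, European Mathematical Society, 2007.

\bibitem{BW} C. B\"ar and R. Tagne Wafo, Initial value problems for wave
equations on manifolds, \emph{Math. Phys. Anal. Geom.} 18 (2015), Art. 7.

\bibitem{CLLT} C. I. C\^arstea, T. Liimatainen, Y.-H. Lin and W. Trad, The
conformal Poisson embedding method for the anisotropic Calder\'on problem with
a potential, arXiv:2610.13592.

\bibitem{CLOP} X. Chen, M. Lassas, L. Oksanen and G. P. Paternain, Detection
of Hermitian connections in wave equations with cubic non-linearity,
\emph{J. Eur. Math. Soc.} 24 (2022), 2191--2232.

\bibitem{FLO} A. Feizmohammadi, M. Lassas and L. Oksanen, Inverse problems for
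nonlinear hyperbolic equations with disjoint sources and receivers,
\emph{Forum Math. Pi} 9 (2021), e10.

\bibitem{FO} A. Feizmohammadi and L. Oksanen, Recovery of zeroth order
coefficients in non-linear wave equations, \emph{J. Inst. Math. Jussieu} 21
(2022), 367--393; arXiv:1903.12636.

\bibitem{Fr} F. G. Friedlander, Radiation fields and hyperbolic scattering
theory, \emph{Math. Proc. Cambridge Philos. Soc.} 88 (1980), 483--515.

\bibitem{HKM} S. W. Hawking, A. R. King and P. J. McCarthy, A new topology for
curved space-time which incorporates the causal, differential, and conformal
structures, \emph{J. Math. Phys.} 17 (1976), 174--181.

\bibitem{HSUZ} P. Hintz, A. S\'a Barreto, G. Uhlmann and Y. Zhang, Inverse
nonlinear scattering by a metric, arXiv:2411.09671.

\bibitem{HUZ} P. Hintz, G. Uhlmann and J. Zhai, An inverse boundary value
problem for a semilinear wave equation on Lorentzian manifolds,
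\emph{Int. Math. Res. Not.} (2022), 13181--13211.

\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for
Lorentzian manifolds and non-linear hyperbolic equations,
\emph{Invent. Math.} 212 (2018), 781--857.

\bibitem{LLPT} M. Lassas, T. Liimatainen, L. Potenciano-Machado and T. Tyni,
Stability and Lorentzian geometry for an inverse problem of a semilinear wave
equation, \emph{Anal. PDE} 18 (2025), 1065--1118; arXiv:2106.12257.

\bibitem{LLS} M. Lassas, T. Liimatainen and M. Salo, The Poisson embedding
approach to the Calder\'on problem, \emph{Math. Ann.} 377 (2020), 19--67.

\bibitem{LLS2} M. Lassas, T. Liimatainen and M. Salo, The Calder\'on problem
for the conformal Laplacian, \emph{Comm. Anal. Geom.} 30 (2022), 1121--1184.

\bibitem{LUW} M. Lassas, G. Uhlmann and Y. Wang, Inverse problems for
semilinear wave equations on Lorentzian manifolds, \emph{Comm. Math. Phys.}
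360 (2018), 555--609.

\bibitem{Le} A. V. Levichev, Prescribing the conformal geometry of a Lorentz
manifold by means of its causal structure, \emph{Soviet Math. Dokl.} 35
(1987), 452--455.

\bibitem{Ma} D. B. Malament, The class of continuous timelike curves
determines the topology of spacetime, \emph{J. Math. Phys.} 18 (1977),
1399--1404.

\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to
Relativity}, Academic Press, 1983.

\bibitem{Ra} J. Ralston, Gaussian beams and the propagation of singularities,
in \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, 1982,
206--248.

\end{thebibliography}
\end{document}
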